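\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\iu{\mathrm{i}}
\def\om{\omega}
\def\vp{\varphi}
\def\pp{\mathsf{p}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{On the spectrum of Tsirelson's precession operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{quote}
\noindent{\bf Abstract.} Tsirelson asked how likely the coordinate of a quantum harmonic oscillator can be to come out positive when it is measured at one of three equally spaced instants, chosen at random. The answer is the top of the spectrum of a sum of three sign operators, and so far it has only been estimated. We diagonalize this sum. All its eigenvalues, including the one that gives Tsirelson's constant, are expressed through the radial levels of the planar sextic oscillator. We find their asymptotics and prove the upper bound conjectured by Zaw and Scarani. For any odd number $K$ of instants we show that there are infinitely many eigenvalues outside the classical range, and that the maximal probability is $\frac12+cK^{-3/4}+O(K^{-1})$ with an explicit $c$. We also determine the order of growth of repeated quantum backflow.

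\medskip
\noindent{\bf Keywords:} precession protocol, convolution operator, potential, discrete spectrum, minimax principle, spectral determinant.
\end{quote}}

\section{Introduction}

Let $Q$ and $P$ be the position and momentum operators in $L_2(\R)$, and let $Q(t)=Q\cos t+P\sin t$ be the coordinate of a harmonic oscillator at time $t$. The subject of this paper is the bounded self-adjoint operator
\begin{equation}\label{1.1}
\cA_K=\sum_{k=0}^{K-1}\sgn Q(2\pi k/K),\qquad K\geqslant3\ \text{odd}.
\end{equation}
Suppose that the coordinate is measured once, at an instant drawn uniformly from the $K$ instants in (\ref{1.1}). The supremum over all states of the probability of a positive outcome is
\begin{equation*}
\pp_K=\frac12+\frac{\|\cA_K\|}{2K}.
\end{equation*}
For a classical oscillator the sum (\ref{1.1}) equals $\pm1$, and the probability is at most $\frac12+\frac1{2K}$. Any excess certifies that the system is not classical. This test is known as the precession protocol \cite{ZALS,ZS}.

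The problem of finding $\pp_3$ was posed by Tsirelson \cite{Ts} in 2006. He proved that $\cA_3^2-1$ is compact and that $\pp_3<1$, and he found $\pp_3\approx0.71$ numerically. Werner's bounds for integrals of Wigner functions over wedges \cite{We} were used in \cite{ZALS} to get $\pp_3\leqslant0.822607$. The best bounds known to us are those of Zaw and Scarani \cite{ZS},
\begin{equation}\label{1.2}
0.709364\leqslant \pp_3\leqslant0.730822,
\end{equation}
who also conjectured that $\pp_3\leqslant0.709511$. The same spectral problem was treated numerically in \cite{PG}, where it describes backflow in general wave packets. We know of no exact description of $\pp_3$, and of no upper bound for $\pp_K$ of the right order in $K$.

A related question concerns the flow of probability against the direction of momentum \cite{BM}. Fewster and Kirk-Karakaya \cite{FK} proved that the maximal backflow over $M$ time intervals grows at least as $M^{1/4}$ and at most linearly. Their computations suggest that the maximum is an isolated eigenvalue.

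Our starting point is the work of Borisov, Piatnitski and Zhizhina \cite{BPZ} on sums of a convolution operator and a potential. There neither term is a compact perturbation of the other, and the Fourier transform exchanges their roles. Infinitely many eigenvalues appear when the potential is constant near its extremum: on functions supported there only the convolution is left, and its form is controlled through the analyticity of Fourier transforms. The operator (\ref{1.1}) is of a similar kind. Any one of its terms can be taken as the potential $\sgn x$, which is constant on a half-line, and the other terms are then modulated convolutions with $1/x$. The theorems of \cite{BPZ} do not cover such kernels, but the mechanism survives.

We use it to describe the discrete spectrum for every $K$. For $K=3$ we exploit the interchangeability of the terms further and find all eigenvalues and eigenfunctions. Finally we obtain sharp bounds for large $K$.

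\section{Problem setup and main results}

Put $S(t):=\sgn Q(t)$, so that $S(t+\pi)=-S(t)$. Given $K=2M+1\geqslant3$ and instants $t_0<t_1<\dots<t_{2M}<t_0+\pi$, we consider
\begin{equation}\label{2.1}
\cA:=\sum_{j=0}^{2M}(-1)^jS(t_j).
\end{equation}
The choice $t_j=\pi j/K$ gives $\cA_K$. The operator $\cA$ anticommutes with the reflection $u(x)\mapsto u(-x)$, so its spectrum is symmetric about zero.

The first two theorems hold for any number of instants.

\begin{theorem}\label{thES}
The operator $\cA^2-1$ is compact, and the essential spectrum of $\cA$ is $\{-1,1\}$.
\end{theorem}

\begin{theorem}\label{thDS}
The operator $\cA$ has infinitely many eigenvalues in $(1,+\infty)$. In particular, $\pp_K$ is attained for every odd $K\geqslant 3$.
\end{theorem}

We turn to three instants. Let $e_0<e_1<\dots$ be the eigenvalues of $-\Delta+|y|^6$ on radial functions in $L_2(\R^2)$. For $E>0$ we denote
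\begin{equation*}
\vartheta(E):=\sum_{k=0}^\infty\arccot\frac{e_k^2-E^2}{\sqrt2\,e_kE},\qquad
R(E):=\prod_{k=0}^\infty\Big(1+\frac{\sqrt2E}{e_k}+\frac{E^2}{e_k^2}\Big)^{\frac12},
\end{equation*}
where $\arccot$ takes values in $(0,\pi)$. The series and the product converge by Lemma~\ref{lmD} below. Both functions are continuous and strictly increasing, $\vartheta$ from $0$ to $\infty$ and $R$ from $1$ to $\infty$. For $n\geqslant1$ let $E_n$ be the root of the equation
\begin{equation*}
\vartheta(E_n)=\pi n.
\end{equation*}
The next theorem is our main result.

\begin{theorem}\label{thEX}
Let $K=3$. Then $\cA$ has an orthonormal basis of eigenfunctions. Its eigenvalues are simple, and they are $0$ and $\pm\lambda_n$, $n\geqslant1$, where
\begin{equation}\label{2.2}
\lambda_n=1-\frac{(-1)^n}{R(E_n)}.
\end{equation}
In particular,
\begin{equation}\label{2.3}
\pp_3=\frac23+\frac1{6R(E_1)}.
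\end{equation}
As $n\to\infty$,
\begin{equation}\label{2.4}
\lambda_n=1-2(-1)^ne^{-\pi n/\sqrt3}\big(1+O(n^{-1})\big).
\end{equation}
\end{theorem}

Combined with a trace identity from \cite{ZS}, this description proves the conjecture quoted after (\ref{1.2}).

\begin{theorem}\label{thNU}
The inequality $\pp_3<0.709478$ holds.
\end{theorem}

For many instants we have the following. Here $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thGR}
There is an absolute constant $C$ such that $\|\cA\|\leqslant CK^{1/4}$ for all $K$ and all instants $t_j$. For equally spaced instants, as $K\to\infty$,
\begin{equation*}
\pp_K=\frac12+\frac\gamma2K^{-\frac34}+O(K^{-1}),\qquad
\gamma:=\bigg(\frac{(2\sqrt2-1)\,\zeta(3/2)}{\pi^{3/2}}\bigg)^{\frac12}=0.926\ldots
\end{equation*}
\end{theorem}

Let $T$ be a union of $M$ bounded intervals with disjoint closures, and put
\begin{equation}\label{2.5}
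\cB_T(x,y):=-\frac{x+y}{2\pi}\int_Te^{-\iu\tau(x^2-y^2)/2}\,d\tau.
\end{equation}
The $M$-fold backflow operator of \cite{FK} is the operator $B_T$ in $L_2(0,\infty)$ with the kernel $\frac12\cB_T(x,y)$; the time variable there is $-\tau/2$.

\begin{theorem}\label{thBF}
The essential spectrum of $B_T$ lies in $[-1,0]$. There are infinitely many positive eigenvalues, and the top of the spectrum is an isolated eigenvalue. Moreover, $\|B_T\|\leqslant CM^{1/4}$ with an absolute constant $C$.
\end{theorem}

\section{Discussion of main results}

The proof of Theorem~\ref{thDS} is closest to \cite{BPZ}. It follows the proof given there for a potential that coincides with its minimum on a cube. One change is needed, since our form has no sign. We use analyticity to show that two Fourier transforms of the same test function can be prescribed almost independently.

The idea behind Theorem~\ref{thEX} is that the three terms have equal standing. In suitable coordinates they are the signs of $Q$, $P-Q$ and $-P-Q$. In the representation where one term is the potential, the singular parts of the other two kernels cancel. An eigenfunction should therefore have a jump at the origin but no logarithmic singularity, and this should be so in each of the three representations. The product of the three linear forms is, up to a sign, the symbol of
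\begin{equation*}
\ell u:=(xu')'+x^3u,
\end{equation*}
and the absence of logarithms selects a self-adjoint realization of $\ell$. We show that its eigenfunctions diagonalize $\cA$.

Diagonalizing an integral operator by a commuting differential one goes back to Slepian and Pollak \cite{SP}. Connes and Moscovici \cite{CM} used a realization of the prolate operator with conditions both at interior singular points and at infinity. Identity (\ref{6.9}) below is a functional relation for a spectral determinant of the type studied in \cite{Si,Vo,DT}. The proof of Theorem~\ref{thGR} is a quantitative form of the fact that the indicator of an interval is a multiplier in $H^s$ for $s<\frac12$ \cite{St}.

Formula (\ref{2.3}) is exact but transcendental. We do not have an expression for $\pp_3$ in elementary constants, nor an analogue of (\ref{2.2}) for $K\geqslant5$. As a check, which plays no role in the proofs, one can take $e_0\approx2.609$, $e_1\approx11.95$, $e_2\approx25.5$ and the Bohr--Sommerfeld values for the other levels. This gives $E_1\approx3.09$, $\lambda_1\approx1.256$, $\lambda_2\approx0.953$ and $\pp_3\approx0.7094$. Theorem~\ref{thNU} shortens the rigorous interval (\ref{1.2}) from about $2\cdot10^{-2}$ to about $10^{-4}$.

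Together with the lower bound in \cite{FK}, Theorem~\ref{thBF} shows that the maximal $M$-fold backflow has the exact order $M^{1/4}$.

\section{Essential spectrum}

We first write $\cA$ as the sum of a potential and an integral operator. By $\cB_T$ we also denote the operator in $L_2(\R)$ with the kernel (\ref{2.5}).

\begin{lemma}\label{lmNF}
The operator $\cA$ is unitarily equivalent to $\sgn x+\cB_T$, where $T$ is a union of $M$ bounded intervals with disjoint closures, and every such $T$ occurs. For $K=3$ it is unitarily equivalent to
\begin{equation}\label{4.1}
\cA_*:=\sgn Q+\sgn(P-Q)-\sgn(P+Q).
\end{equation}
These equivalences preserve the parity of functions.
\end{lemma}

\begin{proof}
Conjugating by the evolution of the oscillator, we may assume that $t_0=0$. For $j\geqslant1$ put $\tau_j:=\cot t_j$. Then
\begin{equation}\label{4.2}
S(t_j)=\sgn(P+\tau_jQ)=e^{-\iu\tau_jx^2/2}\,\cH\,e^{\iu\tau_jx^2/2},
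\end{equation}
where $\cH:=\sgn P$ is the convolution with $\iu/(\pi x)$. The kernel of (\ref{4.2}) is $\iu e^{-\iu\tau_j(x^2-y^2)/2}/(\pi(x-y))$. The alternating sum of these kernels equals (\ref{2.5}) with $T=\bigcup_{i=1}^M(\tau_{2i},\tau_{2i-1})$.

Conjugation by $e^{\iu cx^2}$ shifts $T$, and conjugation by a dilation rescales it. Both preserve $\sgn x$. For $M=1$ we can thus arrange that $T=(-1,1)$, which gives (\ref{4.1}).
\end{proof}

The equivalence of all operators with $K=3$ was observed in \cite{ZS}.

\subsection{Proof of Theorem~\ref{thES}}

Write $S_j:=S(t_j)$ and $\delta_{ij}:=1-\frac12(S_iS_j+S_jS_i)$. For $i<j<k$ we have
\begin{equation*}
(S_i-S_j+S_k)^2-1=2(\delta_{ij}+\delta_{jk}-\delta_{ik}).
\end{equation*}
The left-hand side is compact by Lemma~\ref{lmNF} and Tsirelson's result for $\cA_3$. (This also follows from Theorem~\ref{thEX}, whose proof does not use the present theorem.) Hence $\delta_{ij}=\sum_{i\leqslant l<j}\delta_{l,l+1}$ modulo compact operators. In the same sense,
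\begin{equation*}
\cA^2-1=-2\sum_{i<j}(-1)^{i+j}\delta_{ij}
=-2\sum_{l=0}^{2M-1}\delta_{l,l+1}\sum_{i=0}^{l}(-1)^i\sum_{j=l+1}^{2M}(-1)^j .
\end{equation*}
For odd $l$ the sum over $i$ vanishes, and for even $l$ the sum over $j$ does. So $\cA^2-1$ is compact. The essential spectrum is then a non-empty symmetric subset of $\{-1,1\}$, and the theorem follows.

\section{Infinite discrete spectrum}

Here we prove Theorem~\ref{thDS}. We take $\cA=\sgn x+\cB_T$ and use test functions $u\in L_2(0,1)$, extended by zero. On their support the potential equals its maximum. Therefore, by (\ref{2.5}),
\begin{equation}\label{5.1}
(\cA u,u)-\|u\|^2=(\cB_Tu,u)=-\frac1\pi\RE\int_TG_0u\;\overline{G_1u}\,d\tau,
\end{equation}
where
\begin{equation*}
(G_ku)(\tau):=\int_0^1y^ke^{\iu\tau y^2/2}u(y)\,dy .
\end{equation*}

We claim that the map $u\mapsto(G_0u,G_1u)$ has dense range in $L_2(T)\oplus L_2(T)$. If a pair $(a,b)$ is orthogonal to the range, then
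\begin{equation*}
\int_T\overline{a(\tau)}\,e^{\iu\tau y^2/2}\,d\tau+y\int_T\overline{b(\tau)}\,e^{\iu\tau y^2/2}\,d\tau=0,\qquad 0<y<1.
\end{equation*}
Since $T$ is bounded, the left-hand side is entire in $y$, and it vanishes identically. Its first term is even and its second term is odd, so each of them vanishes. The uniqueness theorem for the Fourier transform gives $a=b=0$.

Now fix $N$ and an orthonormal system $a_1,\dots,a_N$ in $L_2(T)$. Choose $u_1,\dots,u_N$ so that $(G_0u_k,G_1u_k)$ is close to $(a_k,-a_k)$. The matrix of the form (\ref{5.1}) on these functions is then close to $\pi^{-1}$ times the unit matrix. So the form is positive definite on an $N$-dimensional subspace of $L_2(0,1)$. As $N$ is arbitrary, the minimax principle and Theorem~\ref{thES} give infinitely many eigenvalues above $1$.

\section{Exact spectrum for three instants}

This section is devoted to Theorem~\ref{thEX}. We work with the operator $\cA_*$ from (\ref{4.1}) and denote $\om:=e^{\iu\pi/4}$.

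\subsection{A spectral determinant}

Consider the equation
\begin{equation}\label{6.1}
(sf')'-s^3f=zf,\qquad z\in\mathbb{C}.
\end{equation}
The Wronskian $W[u,v]:=s(uv'-u'v)$ of two solutions is constant. There is an entire solution $f(s,z)=\sum a_ns^n$, where
\begin{equation}\label{6.2}
a_0=1,\qquad n^2a_n=za_{n-1}+a_{n-4},\qquad a_n=0\ \text{ for } n<0.
\end{equation}

With $t=s^2/2$ and $g=sf$, equation (\ref{6.1}) becomes $g_{tt}=\big(1-\frac1{4t^2}+z(2t)^{-3/2}\big)g$. This is a perturbation of $g_{tt}=g$ that is integrable at infinity. By the Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{Ol}, (\ref{6.1}) has a solution $\chi(s,z)$ on the Riemann surface of $\log s$, entire in $z$, such that
\begin{equation}\label{6.3}
\chi=s^{-1}e^{-s^2/2}\big(1+O(s^{-1})\big),\qquad \chi'=-e^{-s^2/2}\big(1+O(s^{-1})\big)
\end{equation}
as $s\to\infty$ in closed subsectors of $|\arg s|<3\pi/4$. We define the entire function $D(z):=\frac{\sqrt\pi}2W[\chi,f]$. Evaluating the Wronskian at zero and at infinity, we get
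\begin{gather}
\chi(s,z)=-\frac{2D(z)}{\sqrt\pi}f(s,z)\log s+(\text{an entire function of }s),\label{6.4}\\
D(z)=\sqrt\pi\lim_{s\to+\infty}se^{-s^2/2}f(s,z).\label{6.5}
\end{gather}

\begin{lemma}\label{lmD}
There is a constant $\varkappa>0$ such that
\begin{equation}\label{6.6}
D(z)=\tfrac12e^{\varkappa z^{2/3}}\big(1+O(|z|^{-2/3})\big),\qquad z\to\infty,\quad|\arg z|\leqslant\tfrac{3\pi}4.
\end{equation}
Moreover, $\sum e_k^{-1}<\infty$ and $D(z)=\prod_k(1+2^{3/2}z/e_k)$.
\end{lemma}

\begin{proof}
Put $\nu:=z^{2/3}$, so that $\RE\nu\geqslant0$, and $s=z^{1/3}\tau$ with $\tau>0$. Equation (\ref{6.1}) becomes $(\tau f')'=\nu^2(1+\tau^3)f$. We introduce
\begin{equation*}
\xi:=\int_0^\tau\sqrt{\frac{1+\sigma^3}{\sigma}}\,d\sigma,\qquad m:=(\tau+\tau^4)^{\frac14}.
\end{equation*}
As $\tau\to\infty$, we have $\xi=\frac12\tau^2+\varkappa+o(1)$ with some $\varkappa>0$. Multiplication by $m$ turns solutions of (\ref{6.1}) into solutions of
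\begin{equation*}
X_{\xi\xi}=\Big(\nu^2-\frac1{4\xi^2}+q\Big)X,\qquad q:=\frac{m_{\xi\xi}}m+\frac1{4\xi^2}.
\end{equation*}
Near zero, $m/\sqrt{\xi/2}$ is an analytic function of $\xi^6$ with the value $1$ at the origin, so $q=O(\xi^4)$. At infinity $q=O(\xi^{-2})$. Thus $q\in L_1(0,\infty)$, and $q$ does not depend on $\nu$.

For $q=0$ the equation has the solutions $X_+:=\sqrt\xi\,\mathrm{I}_0(\nu\xi)$ and $X_-:=\sqrt\xi\,\mathrm{K}_0(\nu\xi)$, where $\mathrm{I}_0$, $\mathrm{K}_0$ are the modified Bessel functions. They satisfy $X_-X_+'-X_-'X_+=1$ and $|X_\pm|\leqslant C|\nu|^{-1/2}e^{\pm\xi\RE\nu}$. For $|\nu|\geqslant1$ the Volterra equation
\begin{equation*}
X(\xi)=X_-(\xi)+\int_\xi^\infty\big(X_-(\xi)X_+(\eta)-X_+(\xi)X_-(\eta)\big)q(\eta)X(\eta)\,d\eta
\end{equation*}
therefore has a solution with $|X|\leqslant C|\nu|^{-1/2}e^{-\xi\RE\nu}$.

At infinity $X\sim\sqrt{\pi/(2\nu)}\,e^{-\nu\xi}$, and (\ref{6.3}) shows that $X/m=\sqrt{\pi/2}\,e^{-\varkappa\nu}\chi$. At zero $X=-J\sqrt\xi\log\xi+O(\sqrt\xi)$, where
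\begin{equation*}
J=1+\int_0^\infty X_+qX\,d\eta=1+O(|\nu|^{-1}).
\end{equation*}
Hence $X/m=-2^{-1/2}J\log s+O(1)$. Comparison with (\ref{6.4}) gives $D=\frac12Je^{\varkappa\nu}$, which is (\ref{6.6}).

By (\ref{6.2}) and (\ref{6.5}), $|D(z)|\leqslant D(|z|)$. So $D$ has order $\frac23$. Also $D(0)=1$, because $f(s,0)=\mathrm{I}_0(s^2/2)$. The substitution $s=|y|^2/\sqrt2$ turns $-\partial_ss\partial_s+s^3$ into the radial part of $2^{-3/2}(-\Delta+|y|^6)$. Since $D(z)=0$ exactly when $f(\cdot,z)$ decays, the zeros of $D$ are the numbers $-2^{-3/2}e_k$. At such a zero $z_0$, Green's formula gives
\begin{equation*}
D'(z_0)=\frac{\sqrt\pi}2\int_0^\infty\chi(s,z_0)f(s,z_0)\,ds\neq0,
\end{equation*}
the two factors being real and proportional. Hadamard's theorem completes the proof.
\end{proof}

The numbers $R(E_n)$ do not change when all the $e_k$ are multiplied by the same constant. For the rest of this section we replace $e_k$ by $2^{-3/2}e_k$ and write $D_\pm:=D(\pm\om E)$. For real $E$ these numbers are non-zero. For $E>0$ the product formula gives
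\begin{equation}\label{6.7}
|D_+|=R(E)>|D_-|,\qquad \IM\big(\log D_+-\log D_-\big)=\vartheta(E),
\end{equation}
where $\log D$ is the branch in the plane slit along the negative axis that is real on the positive axis.

\subsection{Solutions on the real line}

Let $E$ be real. The equation $\ell u=Eu$ turns into (\ref{6.1}) with $z=\om E$ under the substitution $x=\om s$. Its entire solution $\Phi(x):=f(x/\om,\om E)$ is real on $\R$. Any solution on a half-line that is bounded near zero is a multiple of $\Phi$.

The same substitution works with $\om$ replaced by $\om_k:=e^{\iu\pi(2k+1)/4}$. It yields the solutions
\begin{equation*}
u_k(x,E):=\om_k^{-1}\chi(x/\om_k,\om_kE)=x^{-1}e^{(-1)^k\iu x^2/2}\big(1+O(x^{-1})\big).
\end{equation*}
This asymptotics holds, and can be differentiated, in closed subsectors of $|\arg x-\frac\pi4(2k+1)|<\frac{3\pi}4$. Consequently, every solution on a real half-line satisfies
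\begin{equation}\label{6.8}
\begin{aligned}
xu&=\alpha_\pm e^{\iu x^2/2}+\beta_\pm e^{-\iu x^2/2}+o(1),\\
u'&=\iu\alpha_\pm e^{\iu x^2/2}-\iu\beta_\pm e^{-\iu x^2/2}+o(1)
\end{aligned}
\qquad\text{as }x\to\pm\infty,
\end{equation}
with some amplitudes $\alpha_\pm(u)$, $\beta_\pm(u)$. For real $u$ we have $\beta_\pm=\overline{\alpha_\pm}$. At either infinity the Wronskian $W[u,v]=x(uv'-u'v)$ tends to
\begin{equation*}
2\iu\big(\beta_\pm(u)\alpha_\pm(v)-\alpha_\pm(u)\beta_\pm(v)\big).
\end{equation*}

We introduce two solutions, one in each closed half-plane, and two numbers:
\begin{gather*}
v_+(x):=u_0(x,E),\quad 0\leqslant\arg x\leqslant\pi,\qquad
v_-(x):=-u_0(-x,-E),\quad -\pi\leqslant\arg x\leqslant0,\\
b_\pm:=\pm\om D_\pm/\sqrt\pi .
\end{gather*}

\begin{lemma}\label{lmV}
The following statements hold.
\begin{enumerate}
\item $e^{-\iu x^2/2}v_\pm$ belongs to the Hardy space $H^2$ of the half-plane $\pm\IM x>0$.
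\item $\alpha_+(v_\pm)=\alpha_-(v_\pm)=1$ and $\beta_+(v_+)=\beta_-(v_-)=0$.
\item $v_\pm/b_\pm-2\iu\Phi\log x$ is entire, and $\beta_\pm(\Phi)=b_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $(x,E)\mapsto(-x,-E)$ preserves $\Phi$, so it suffices to treat $v_+$. We expand $u_0$ in the basis $u_1$, $u_2$. On the ray $\arg x=3\pi/4$ the solution $u_1$ decays, while $u_0$ and $u_2$ grow and have the same asymptotics. Hence $u_0=u_2+cu_1$ with a constant $c$. This gives $\alpha_-(v_+)=1$. The values $\alpha_+(v_+)=1$ and $\beta_+(v_+)=0$ are read off the asymptotics of $u_0$.

For $0\leqslant\arg x\leqslant3\pi/4$ that asymptotics gives $e^{-\iu x^2/2}u_0=O(|x|^{-1})$. For $3\pi/4\leqslant\arg x\leqslant\pi$ the same bound follows from $u_0=u_2+cu_1$, since $|e^{-\iu x^2}|\leqslant1$ there. At zero the singularity is only logarithmic. This proves statement 1.

The first half of statement 3 is (\ref{6.4}). It shows that $W[v_+,\Phi]=-2\iu b_+$. At $+\infty$ the same Wronskian equals $-2\iu\beta_+(\Phi)$.
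\end{proof}

For real $x\ne0$ we now define
\begin{equation*}
\vp:=\frac{v_+}{b_+}-\frac{v_-}{b_-},\qquad \rho:=\frac1{b_+}-\frac1{b_-}.
\end{equation*}
The two branches of $\log x$ agree for $x>0$ and differ by $2\pi\iu$ for $x<0$. By statement 3, therefore, $\vp=c_\pm\Phi$ for $\pm x>0$, with constants such that $c_+-c_-=4\pi$. By statement 2, $\alpha_\pm(\vp)=\rho$. Since $\alpha_\pm(\Phi)=\overline{b_\pm}$, we obtain
\begin{equation}\label{6.9}
c_\pm=\frac{\rho}{\overline{b_\pm}},\qquad |\rho|^2=c_+-c_-=4\pi .
\end{equation}

\subsection{An auxiliary differential operator}

Consider $\ell$ on the two half-lines $\pm x>0$. All solutions of $\ell u=0$ are $O(\log|x|)$ at zero and $O(|x|^{-1})$ at infinity. So all four endpoints are of limit-circle type, and the minimal operator in $L_2(\R)$ has deficiency indices $(4,4)$. By variation of constants, every function $u$ in the maximal domain has the asymptotics (\ref{6.8}), and the limits of $xu'$ at $\pm0$ exist.

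Let $\cL$ be the restriction of the maximal operator by the four conditions
\begin{equation*}
\lim_{x\to\pm0}xu'(x)=0,\qquad \alpha_+(u)=\alpha_-(u),\qquad\beta_+(u)=\beta_-(u).
\end{equation*}

\begin{lemma}\label{lmL}
The operator $\cL$ is self-adjoint and has compact resolvent. A real number $E$ is its eigenvalue if and only if $D_+/D_-$ is real. In that case the eigenspace is spanned by $\vp$, and $\vp$ is real.
\end{lemma}

\begin{proof}
Let $u$, $v$ satisfy the conditions. In Green's formula the terms $W[u,\bar v]$ vanish at $\pm0$. They have equal limits at $\pm\infty$, which cancel. Thus $\cL$ is symmetric. It is defined by four independent conditions, and hence it is self-adjoint. On an interval with two limit-circle endpoints every self-adjoint realization has compact resolvent \cite[Ch.~10]{Ze}. The resolvent of $\cL$ differs from a direct sum of two such resolvents by an operator of finite rank, so it is compact too.

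By the conditions at zero, an eigenfunction equals $k_\pm\Phi$ for $\pm x>0$. The conditions at infinity read $k_+\overline{b_+}=k_-\overline{b_-}$ and $k_+b_+=k_-b_-$. Since $b_\pm\ne0$, a non-trivial solution exists exactly when $b_+/b_-=-D_+/D_-$ is real, and it is unique up to a factor. By (\ref{6.9}), $k_\pm=c_\pm$ is then such a solution. The numbers $c_\pm$ are real, because $b_+\overline{b_-}$ is real.
\end{proof}

Changing the sign of $E$ exchanges $D_+$ and $D_-$. By (\ref{6.7}), the eigenvalues of $\cL$ are thus $0$ and $\pm E_n$, $n\geqslant1$. The corresponding functions $\vp$ form an orthogonal basis of $L_2(\R)$.

\subsection{Proof of Theorem~\ref{thEX}}

Let $E$ be an eigenvalue of $\cL$. We compute $\cA_*\vp$. The operator $\cH$ equals $\pm1$ on the Hardy space of the half-plane $\pm\IM x>0$. Hence (\ref{4.2}) with $\tau_j=-1$ and statement 1 of Lemma~\ref{lmV} give
\begin{equation*}
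\sgn(P-Q)\vp=h,\qquad h:=\frac{v_+}{b_+}+\frac{v_-}{b_-}=\frac{2v_+}{b_+}-\vp .
\end{equation*}
Complex conjugation transforms $\sgn(P-Q)$ into $-\sgn(P+Q)$, and $\vp$ is real. So
\begin{equation*}
\cA_*\vp=\vp\sgn x+h+\bar h .
\end{equation*}

By statement 3, the difference $h-4\iu\Phi\log|x|$ is the restriction to $\R$ of an entire function. The logarithms cancel in $h+\bar h$, which is therefore a solution analytic across zero. Thus $h+\bar h=c\,\Phi$ on the whole line, with a real constant $c$.

We find $c$ from the amplitudes at $+\infty$. Since $\beta_+(v_+)=0$ and $\beta_+(\vp)=\bar\rho$, we have $\beta_+(h)=-\bar\rho$ and $\alpha_+(h)=2/b_+-\rho$. Therefore
\begin{equation*}
cb_+=\beta_+(h)+\overline{\alpha_+(h)}=\frac2{\overline{b_+}}-2\bar\rho=\frac2{\overline{b_-}},
\qquad c=\frac2{b_+\overline{b_-}}=\frac2{\overline{b_+}b_-}.
\end{equation*}
On the half-line $\pm x>0$ the function $\cA_*\vp$ equals $(\pm1+c/c_\pm)\vp$. By (\ref{6.9}), the two factors are
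\begin{equation*}
1+\frac2{\rho b_-}\qquad\text{and}\qquad-1+\frac2{\rho b_+},
\end{equation*}
and they coincide by the definition of $\rho$. As $\rho b_+=1+D_+/D_-$, we conclude that
\begin{equation*}
\cA_*\vp=\lambda(E)\vp,\qquad \lambda(E)=-1+\frac2{\rho b_+}=\frac{D_--D_+}{D_-+D_+}.
\end{equation*}
In particular, $\lambda(0)=0$ and $\lambda(-E)=-\lambda(E)$.

Let $E=E_n$. By (\ref{6.7}), the real number $D_+/D_-$ has the sign $(-1)^n$ and modulus greater than one. So $\rho b_+$ has the sign $(-1)^n$ as well. By (\ref{6.9}), $|\rho b_+|=2|D_+|=2R(E_n)$. Hence $\lambda(E_n)=-\lambda_n$, with $\lambda_n$ given by (\ref{2.2}).

The functions $\vp$ form a basis, so we have found all the eigenvalues. The sequence $R(E_n)$ is strictly increasing and exceeds one. Therefore
\begin{equation}\label{6.10}
0<\lambda_2<\lambda_4<\dots<1<\dots<\lambda_3<\lambda_1 .
\end{equation}
This proves the simplicity of the eigenvalues and formula (\ref{2.3}).

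Finally, we take logarithms in (\ref{6.6}) and insert $z=e^{\iu\pi/4}E$ and $z=e^{-3\iu\pi/4}E$. In view of (\ref{6.7}), this gives
\begin{equation*}
\vartheta(E)=\tfrac32\varkappa E^{\frac23}+O(E^{-\frac23}),\qquad
\log 2R(E)=\tfrac{\sqrt3}2\varkappa E^{\frac23}+O(E^{-\frac23}).
\end{equation*}
Hence $\log2R(E_n)=\pi n/\sqrt3+O(n^{-1})$, and (\ref{2.4}) follows. Theorem~\ref{thEX} is proved.

\section{Upper bounds for the norm}

The remaining three theorems are proved in the basis of normalized Hermite functions $\psi_n$. Throughout this section $m\geqslant0$ is even, $n\geqslant1$ is odd, and $C$ denotes absolute constants. We recall that
\begin{equation}\label{7.1}
\psi_m(0)^2=\frac1{2^m\sqrt\pi}\binom m{m/2},\qquad
\psi_n'(0)^2=2n\psi_{n-1}(0)^2=\frac{2\sqrt{2n}}\pi\big(1+O(n^{-1})\big).
\end{equation}
Integrating $(\psi_m\psi_n'-\psi_m'\psi_n)'=-2(n-m)\psi_m\psi_n$ over the half-line, we get
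\begin{equation}\label{7.2}
(S(t)\psi_m,\psi_n)=e^{\iu t(n-m)}\frac{\psi_m(0)\psi_n'(0)}{n-m}.
\end{equation}
The operator $S(t)$ reverses parity. In particular, $\|\cA\|$ equals the norm of the restriction of $\cA$ to even functions. Summing (\ref{7.2}) over the instants in (\ref{1.1}), we obtain
\begin{equation}\label{7.3}
\cA_K\psi_m=\psi_m(0)\sum_{j\ \mathrm{odd},\ m+Kj>0}\frac{\psi_{m+Kj}'(0)}j\,\psi_{m+Kj}.
\end{equation}

\subsection{Proof of Theorem~\ref{thNU}}

Zaw and Scarani \cite{ZS} proved that the square of the operator $(\cA_3^2-1)/36$ has the trace $6\log2/(18\pi)^2$. By Theorem~\ref{thEX} this means that
\begin{equation}\label{7.4}
1+2\sum_{k\geqslant1}(\lambda_k^2-1)^2=\frac{24\log2}{\pi^2}.
\end{equation}
We need an upper bound for $\lambda_2$. For $E=0$ the function $\Phi$ is even and $c_+=-c_-$, so the kernel of $\cA_3$ is spanned by an odd function. The even function $\psi_2$ is orthogonal to it, and (\ref{6.10}) gives $\lambda_2^2\leqslant\|\cA_3\psi_2\|^2$.

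Put $p_n:=\frac{\sqrt\pi}2\psi_n'(0)^2$. By (\ref{7.1}), $\sum p_nz^n=z(1-z^2)^{-3/2}$. It follows that
\begin{equation*}
F(z):=\sum_{n\ \mathrm{odd}}\frac{p_nz^{n-2}}{(n-2)^2}=2\arcsin z+\frac{\sqrt{1-z^2}}z,\qquad 0<|z|\leqslant1 .
\end{equation*}
Indeed, both sides are odd, and $(z\partial_z)^2$ maps both to $z^{-1}(1-z^2)^{-3/2}$. By (\ref{7.3}),
\begin{equation*}
\|\cA_3\psi_2\|^2=\frac9\pi\sum_{n\equiv5\ (\mathrm{mod}\ 6)}\frac{p_n}{(n-2)^2}
=\frac3\pi\big(F(1)-2\RE F(e^{\iu\pi/3})\big).
\end{equation*}
For $0\leqslant\theta\leqslant\pi/2$ one has $\RE\arcsin e^{\iu\theta}=\arccos\sqrt{\sin\theta}$. Hence
\begin{equation*}
\|\cA_3\psi_2\|^2=3-\frac6\pi\Big(2\arccos\frac{3^{1/4}}{\sqrt2}+3^{\frac14}\cos\frac{5\pi}{12}\Big)<0.918075 .
\end{equation*}
So $(\lambda_2^2-1)^2>0.006711$, and (\ref{7.4}) yields
\begin{equation*}
(\lambda_1^2-1)^2<\frac{12\log2}{\pi^2}-\frac12-0.006711<0.336055 .
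\end{equation*}
Thus $\lambda_1<1.256863$ and $\pp_3=\frac12+\frac{\lambda_1}6<0.709478$.

\subsection{Proof of Theorem~\ref{thGR}}

Let $u=\sum w_m\psi_m$ be a finite sum over even $m$, and put
\begin{equation*}
U(t):=\sum w_m\psi_m(0)e^{-\iu mt}.
\end{equation*}
Define $g$ by $g=(-1)^j$ on $(t_j,t_{j+1})$, where $t_K:=t_0+\pi$, and by $g(t+\pi)=-g(t)$. This function equals $\pm1$ on each of $2K$ arcs $I$ of the circle $\mathbb{T}=\R/2\pi\mathbb{Z}$, and it jumps by $2(-1)^j$ at $t_j$. Computing its Fourier coefficients and using (\ref{7.2}), we find
\begin{equation*}
(\cA u,\psi_n)=\frac{\psi_n'(0)}{4\iu}\int_{\mathbb{T}}g(t)U(t)e^{\iu nt}\,dt .
\end{equation*}
By (\ref{7.1}), $|\psi_n'(0)|\leqslant Cn^{1/4}$ and $|\psi_m(0)|\leqslant C(1+m)^{-1/4}$. Therefore
\begin{equation*}
\|\cA u\|\leqslant C\|gU\|_{H^{1/4}(\mathbb{T})},\qquad \|U\|_{H^{1/4}(\mathbb{T})}\leqslant C\|u\| .
\end{equation*}

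We use the equivalent norm $\|U\|_{L_2}^2+[U]_{\mathbb{T}}^2$ in $H^{1/4}(\mathbb{T})$, where
\begin{equation*}
[U]_I^2:=\iint_{I\times I}\frac{|U(t)-U(t')|^2}{|t-t'|^{3/2}}\,dt\,dt'
\end{equation*}
and the distance is measured along the circle. We split the integral for $gU$ according to whether $t$ and $t'$ lie in the same arc. This gives
\begin{equation*}
[gU]_{\mathbb{T}}^2\leqslant[U]_{\mathbb{T}}^2+C\sum_I\int_I\frac{|U(t)|^2\,dt}{\dist(t,\partial I)^{1/2}} .
\end{equation*}
On the unit interval, Hardy's inequality bounds the last integral by $C\|U\|^2_{H^{1/4}(0,1)}$ \cite[Thms.~1.4.2.4, 1.4.4.4]{Gr}. By scaling, on an arc $I$ the bound is $C[U]_I^2+C|I|^{-1/2}\|U\|_{L_2(I)}^2$. We arrive at
\begin{equation}\label{7.5}
\|\cA u\|^2\leqslant C\|u\|^2+C\sum_I|I|^{-\frac12}\|U\|_{L_2(I)}^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the sum is at most
\begin{equation*}
\sum_I\|U\|_{L_4(I)}^2\leqslant\sqrt{2K}\,\|U\|_{L_4(\mathbb{T})}^2 .
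\end{equation*}
Since $H^{1/4}(\mathbb{T})$ is embedded in $L_4(\mathbb{T})$, we get $\|\cA\|\leqslant CK^{1/4}$.

Now let the instants be equally spaced, so that $|I|=\pi/K$. If $u$ involves only indices $m>K$, then $\|U\|_{L_2(\mathbb{T})}^2\leqslant CK^{-1/2}\|u\|^2$, and (\ref{7.5}) gives $\|\cA_Ku\|\leqslant C\|u\|$.

For $m<K$ the vectors (\ref{7.3}) are mutually orthogonal, and only $j\geqslant1$ occurs in them. The one with $m=0$ is the longest. Indeed, for $m\geqslant2$ we have $\psi_m(0)^2\leqslant\frac12\psi_0(0)^2$. Moreover,
\begin{equation*}
\frac{\psi_{n+2}'(0)^2}{\psi_n'(0)^2}=\frac{n+2}{n+1}\leqslant\sqrt{\frac{n+2}n},
\end{equation*}
which implies $\psi_{m+Kj}'(0)^2\leqslant\sqrt2\,\psi_{Kj}'(0)^2$. Consequently,
\begin{equation*}
\|\cA_K\psi_0\|\leqslant\|\cA_K\|\leqslant\|\cA_K\psi_0\|+C .
\end{equation*}
By (\ref{7.1}) and (\ref{7.3}),
\begin{equation*}
\|\cA_K\psi_0\|^2=\frac{2\sqrt{2K}}{\pi^{3/2}}\sum_{j\geqslant1\ \mathrm{odd}}j^{-\frac32}+O(K^{-\frac12})=\gamma^2\sqrt K+O(K^{-\frac12}).
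\end{equation*}
Hence $\|\cA_K\|=\gamma K^{1/4}+O(1)$, which is the required asymptotics of $\pp_K$.

\subsection{Proof of Theorem~\ref{thBF}}

By Lemma~\ref{lmNF}, $1+2B_T$ is the compression to $L_2(0,\infty)$ of an operator $\cA=\sgn x+\cB_T$ with $K=2M+1$. The bound for the norm thus follows from Theorem~\ref{thGR}.

By Theorem~\ref{thES}, the operator $\cA-\sgn\cA$ is compact. So $1+2B_T$ is a compact perturbation of a self-adjoint contraction, and the essential spectrum of $B_T$ lies in $[-1,0]$. The test functions in (\ref{5.1}) belong to $L_2(0,\infty)$. Therefore the form of $B_T$ is positive definite on subspaces of any finite dimension, and the minimax principle gives infinitely many positive eigenvalues. The largest of them is the top of the spectrum, and it is isolated.

\end{document}
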